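\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\NN}{\mathbb N}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathbf{S}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\Fav}{\operatorname{Fav}}

\title[A short proof of the refined Baillon theorem]{A short proof of the refined Baillon theorem on maximal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jacob, Schwenninger and Wintermayr refined Baillon's theorem by showing that a semigroup generator is bounded if and only if its extrapolation is $\rL^\infty$-admissible, and if and only if it has continuous maximal regularity and its domain equals the Favard space. We derive these equivalences directly from Baire's theorem and the uniform boundedness principle. The proof uses neither duality nor the geometry of Banach spaces.
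\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be the generator of a strongly continuous semigroup $\cS=(S(t))_{t\geq0}$ on a Banach space $X$. The Cauchy problem
\begin{equation}\label{acp}
x'(t)=Ax(t)+f(t),\quad t\in[0,\tau],\qquad x(0)=0,
\end{equation}
has the mild solution $(\cS*f)(t)=\int_0^tS(t-s)f(s)\dd s$, and one speaks of maximal regularity if $A(\cS*f)$ is always as regular as $f$. For continuous $f$ this is a severe restriction. Baillon \cite{Bail80}, see also \cite{EG}, proved that it forces $A$ to be bounded unless $X$ contains a copy of $c_0$. Kato's example $A=\operatorname{diag}(-n)$ on $c_0$ shows that the exception does occur \cite[Example 2.3]{JSW}. By the work of Travis \cite{Travis}, continuous maximal regularity amounts to requiring that $(\cS*f)(\tau)\in D(A)$ for every continuous $f$.

Jacob, Schwenninger and Wintermayr \cite[Theorem 2.9]{JSW} discovered that the exception disappears if the same is required for every $f\in\rL^\infty((0,\tau),X)$. This condition, called $\rL^\infty$-admissibility of $A_{-1}$, holds only for bounded generators, whatever the space $X$. The same is true of continuous maximal regularity combined with the equality of $D(A)$ and the Favard space. Their proof first uses analyticity of the semigroup to identify the Favard space. It then takes a particular copy of $c_0$ from the proof of Baillon's theorem, and reaches a contradiction through a theorem of van Neerven on sun-duals \cite[Theorem 3.2.9]{Nee} and the results of Bourgain--Rosenthal on $G_\delta$-embeddings \cite{BR}.

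We know of one other proof, which concerns the implication from admissibility to boundedness. Arora, Preu\ss ler and Schwenninger \cite[Proposition 2.1 and Remarks 2.2(b)]{APS} recently deduced it from their theorem that every $\rL^\infty$-admissible control operator is admissible for some Orlicz space. Their argument relies on the Grothendieck property of $\rL^\infty(0,1)$, the theorems of Gantmacher and Dunford--Pettis, a sun-duality theorem for admissible operators, and a uniform integrability criterion from \cite{PS}.

In this note we prove the full result of \cite{JSW}, Theorem \ref{thm:main} below, without any of these tools. We regard the unit ball of $\rL^\infty$ as a complete metric space under the $\rL^1$-distance. On this space the difference quotients
\[
f\mapsto \tfrac1h(S(h)-I)(\cS*f)(\tau)
\]
are continuous, and admissibility says that they converge pointwise as $h\to0^+$. By Baire's theorem they are uniformly close to their limit near some point of the ball. Changing a function on a short interval hardly moves it in $\rL^1$, and this gives $\|S(t)-I\|\to0$.

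The method is classical. It is that of Saks' proof of the Vitali--Hahn--Saks theorem \cite{Saks}, developed for unit balls with a weaker metric in Orlicz's theory of Saks spaces \cite{Orlicz}. It is also known that $A$ is bounded as soon as the admissibility constants tend to zero with the length of the time interval, see \cite[Proposition 16]{JSZ} and \cite[Proposition 1.3]{JSW}. That route is mentioned in the introduction of \cite{JSW}, but is set aside there as difficult. Our contribution is to observe that Saks' method carries it through, and that the condition on the Favard space reduces to admissibility by approximation.

After the definitions below, the proof is given in Section \ref{sec:main}. Section \ref{sec:comments}, which is not needed for it, shows that the same argument recovers the zero-class result of \cite{APS} and Baillon's theorem itself.

\subsection{Definitions and elementary reformulations}

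Throughout, $X$, $\cS$ and $A$ are as above, and $\lambda$ is a fixed point of the resolvent set of $A$. We write $X_{-1}$ for the completion of $X$ in the norm $\|R(\lambda,A)\cdot\|$, and $\cS_{-1}$ for the extension of $\cS$ to $X_{-1}$. Its generator $A_{-1}\in\cL(X,X_{-1})$ extends $A$, see \cite[Section II.5]{EN}. For $h>0$ put
\[
A_h=\tfrac1h(S(h)-I)\in\cL(X).
\]
Thus $D(A)$ consists of those $x$ for which $Ax=\lim_{h\to0^+}A_hx$ exists. It is contained in the \emph{Favard space}
\[
\Fav(\cS)=\Big\{x\in X:\limsup_{h\to0^+}\|A_hx\|<\infty\Big\}.
\]
We will use the basic fact \cite[Lemma II.1.3]{EN} that, for $x\in X$ and $t>0$,
\begin{equation}\label{eq:basic}
\int_0^tS(s)x\dd s\in D(A)\quad\text{and}\quad A\int_0^tS(s)x\dd s=S(t)x-x.
\end{equation}

The next two notions are those of \cite{JSW}; the second goes back to Weiss \cite{Weiss}.

\begin{definition}\label{def}
\leavevmode
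\begin{enumerate}
\item[(a)] $\cS$ has \emph{$\rC$-maximal regularity} if there is $\tau>0$ such that, for each $f\in\rC([0,\tau],X)$, the function $A(\cS*f)$ is defined almost everywhere and agrees almost everywhere with an element of $\rC([0,\tau],X)$.
\item[(b)] Given a Banach space $U$, an operator $B\in\cL(U,X_{-1})$ is \emph{$\rL^\infty$-admissible} if there is $\tau>0$ such that
\[
\Phi_\tau f:=\int_0^\tau S_{-1}(\tau-s)Bf(s)\dd s\in X\quad\text{for all }f\in\rL^\infty((0,\tau),U).
\]
\end{enumerate}
\end{definition}

Whenever one of these properties is assumed, $\tau$ denotes a time for which it holds. We set $M=\sup_{0\leq s\leq\tau}\|S(s)\|$ and define
\[
J\colon\rL^1((0,\tau),X)\to X,\qquad Ju=\int_0^\tau S(s)u(s)\dd s.
\]
Then $\|J\|\leq M$, and $Ju=(\cS*f)(\tau)$ for $f=u(\tau-\cdot)$. The set
\[
\cB=\{u\in\rL^1((0,\tau),X):\|u(s)\|\leq1\text{ for almost every }s\}
\]
\emph{always carries the $\rL^1$-metric}. It is closed in $\rL^1$, since an $\rL^1$-convergent sequence has a subsequence converging almost everywhere. Hence $\cB$ is a complete metric space, on which each $A_hJ$ is continuous.

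If $\cS$ has $\rC$-maximal regularity, then
\begin{equation}\label{eq:C}
Ju\in D(A)\quad\text{for all }u\in\rC([0,\tau],X).
\end{equation}
Indeed, for continuous $f$ there are $t_k\to\tau$ such that $A(\cS*f)(t_k)$ is defined and converges. Since $\cS*f$ is continuous and $A$ is closed, $(\cS*f)(\tau)\in D(A)$.

Next, $\rL^\infty$-admissibility of $A_{-1}$ means exactly that
\begin{equation}\label{eq:Linfty}
Ju\in D(A)\quad\text{for all }u\in\cB.
\end{equation}
Indeed, for $B=A_{-1}$ we have $\Phi_\tau f=A_{-1}(\cS*f)(\tau)$. Moreover, a vector $y\in X$ satisfies $A_{-1}y\in X$ if and only if $y\in D(A)$, because $y=R(\lambda,A_{-1})(\lambda y-A_{-1}y)$ and $R(\lambda,A_{-1})$ extends $R(\lambda,A)$.

\section{Bounded inputs and bounded generators}\label{sec:main}

The first proposition passes from continuous to bounded inputs. It is close in spirit to the known equivalence of $\rC$- and $\rL^\infty$-maximal regularity \cite[Theorem 17.2.46]{HNVW}, which we do not use.

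\begin{proposition}\label{prop:Fav}
If \eqref{eq:C} holds, then there is $K>0$ such that
\begin{equation}\label{eq:K}
\|A_hJu\|\leq K\qquad\text{for all }u\in\cB,\ 0<h\leq1.
\end{equation}
In particular, $J(\cB)\subset\Fav(\cS)$.
\end{proposition}

\begin{proof}
For continuous $u$ we have $Ju\in D(A)$, so $\sup_{0<h\leq1}\|A_hJu\|<\infty$. The uniform boundedness principle on $\rC([0,\tau],X)$ gives $K$ such that \eqref{eq:K} holds for all continuous $u\in\cB$. These are dense in $\cB$: if $u\in\cB$ is extended by zero, the averages $s\mapsto k\int_s^{s+1/k}u(r)\dd r$ are continuous, lie in $\cB$, and tend to $u$ in $\rL^1$ as $k\to\infty$. Since each $A_hJ$ is continuous on $\cB$, the estimate holds for all $u\in\cB$.
\end{proof}

The second proposition is the main step.

\begin{proposition}\label{prop:Baire}
If \eqref{eq:Linfty} holds, then $A$ is bounded.
\end{proposition}

\begin{proof}
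Let $\varepsilon>0$. The sets
\[
F_n=\big\{u\in\cB:\|(A_h-A_{1/n})Ju\|\leq\varepsilon\text{ for all }0<h\leq\tfrac1n\big\},\qquad n\in\NN,
\]
are closed. They cover $\cB$, because $A_hJu$ converges as $h\to0^+$ for each $u\in\cB$. By Baire's theorem there are $n\in\NN$, $v\in\cB$ and $\delta\in(0,\tau)$ such that $F_n$ contains every $u\in\cB$ with $\|u-v\|_{\rL^1}\leq2\delta$.

Let $0<t\leq\delta$ and $x\in X$ with $\|x\|\leq1$. The two functions
\[
u_\pm(s)=\begin{cases}\pm x,&0<s<t,\\ v(s),&t\leq s<\tau,\end{cases}
\]
lie in $\cB$ and satisfy $\|u_\pm-v\|_{\rL^1}\leq2t$, so both belong to $F_n$. Therefore the vector
\[
y=\tfrac12(Ju_+-Ju_-)=\int_0^tS(s)x\dd s
\]
satisfies $\|A_hy-A_{1/n}y\|\leq\varepsilon$ for $0<h\leq\frac1n$. Letting $h\to0^+$ and using \eqref{eq:basic}, we get
\begin{equation}\label{eq:key}
\|S(t)x-x\|=\|Ay\|\leq\varepsilon+\|A_{1/n}y\|\leq\varepsilon+\|A_{1/n}\|Mt.
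\end{equation}
Here $n$ and $\delta$ do not depend on $x$ or $t$. As $\varepsilon$ was arbitrary, $\|S(t)-I\|\to0$ for $t\to0^+$.

We finish with the textbook argument for uniformly continuous semigroups. For small $t>0$, the operator $Vx=\frac1t\int_0^tS(s)x\dd s$ satisfies $\|V-I\|<1$ and is thus invertible. By \eqref{eq:basic}, $X=V(X)\subset D(A)$ and $A=A_tV^{-1}\in\cL(X)$.
\end{proof}

Together, the two propositions give the theorem.

\begin{theorem}[{Jacob--Schwenninger--Wintermayr \cite[Theorem 2.9]{JSW}}]\label{thm:main}
For the generator $A$ of a strongly continuous semigroup $\cS$ on an arbitrary Banach space $X$, each of the following conditions implies the other two:
\begin{enumerate}
\item\label{it1} $A_{-1}$ is $\rL^\infty$-admissible;
\item\label{it2} $\cS$ has $\rC$-maximal regularity and $\Fav(\cS)=D(A)$;
\item\label{it3} $A\in\cL(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
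\eqref{it1}$\Rightarrow$\eqref{it3}. Condition \eqref{it1} is \eqref{eq:Linfty}, so Proposition \ref{prop:Baire} applies.

\eqref{it3}$\Rightarrow$\eqref{it2}. If $A\in\cL(X)$, then $D(A)=\Fav(\cS)=X$, and $A(\cS*f)$ is continuous because $\cS*f$ is.

\eqref{it2}$\Rightarrow$\eqref{it1}. By \eqref{eq:C} and Proposition \ref{prop:Fav} we have $J(\cB)\subset\Fav(\cS)=D(A)$, which is \eqref{eq:Linfty}.
\end{proof}

\section{Comments on control operators and Baillon's theorem}\label{sec:comments}

Each of the two earlier proofs passes through another theorem: the zero-class property of $\rL^\infty$-admissible operators in \cite{APS}, and Baillon's theorem in \cite{JSW}. Both follow from the proof of Proposition \ref{prop:Baire} by changing the set of inputs.

\begin{proposition}[{Arora--Preu\ss ler--Schwenninger \cite[Remarks 2.2(b)]{APS}}]
If $B\in\cL(U,X_{-1})$ is $\rL^\infty$-admissible, then $\|\Phi_t\|_{\cL(\rL^\infty((0,t),U),X)}\to0$ as $t\to0^+$.
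\end{proposition}

\begin{proof}
Put $B_0=R(\lambda,A_{-1})B\in\cL(U,X)$. For $0<t\leq\tau$ and $f$ in the unit ball of $\rL^\infty((0,t),U)$ we have
\[
\Phi_tf=(\lambda-A_{-1})y,\qquad\text{where}\quad y=\int_0^tS(s)B_0f(t-s)\dd s.
\]
The case $t=\tau$ shows that $u\mapsto J(B_0u)$ maps the unit ball of $\rL^\infty((0,\tau),U)$ into $D(A)$. Use this map and this ball in place of $J$ and $\cB$ in the proof of Proposition \ref{prop:Baire}, and take $u_\pm(s)=\pm f(t-s)$ for $0<s<t$. Given $\varepsilon>0$, we obtain $n$ and $\delta$, independent of $f$ and $t$, such that $\|Ay-A_{1/n}y\|\leq\varepsilon$ whenever $t\leq\delta$. Hence
\[
\|\Phi_tf\|\leq\varepsilon+\big(|\lambda|+\|A_{1/n}\|\big)M\|B_0\|\,t,\qquad 0<t\leq\delta.\qedhere
\]
\end{proof}

For Baillon's theorem we need, as earlier proofs do, a result of Bessaga and Pe\l czy\'nski \cite{BP}: if $X$ contains no isomorphic copy of $c_0$ and $\sum_k|\langle y_k,x^*\rangle|<\infty$ for every $x^*\in X^*$, then $\sum_ky_k$ converges in $X$.

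\begin{proposition}[Baillon \cite{Bail80}]
If $\cS$ has $\rC$-maximal regularity and $X$ contains no isomorphic copy of $c_0$, then $A$ is bounded.
\end{proposition}

\begin{proof}
Take any sequence $\tau=t_0>t_1>\dots$ tending to $0$. Let $\cB_0$ be the closed subset of $\cB$ consisting of the functions that are constant on each interval $I_k=(t_{k+1},t_k)$. Fix $u\in\cB_0$. By \eqref{eq:basic} the vectors $z_k=J(\chi_{I_k}u)$ lie in $D(A)$, and $\sum_kz_k=Ju$. Applying \eqref{eq:K} to $\sum_{k=0}^N\alpha_k\chi_{I_k}u$ and letting $h\to0^+$ gives
\[
\Big\|\sum_{k=0}^N\alpha_kAz_k\Big\|\leq K\qquad\text{for all }N\in\NN\text{ and all scalars }|\alpha_k|\leq1.
\]
Thus $\sum_k|\langle Az_k,x^*\rangle|\leq K\|x^*\|$ for all $x^*\in X^*$, and so $\sum_kAz_k$ converges. Since $A$ is closed, $Ju\in D(A)$.

Now use $\cB_0$ in place of $\cB$ in the proof of Proposition \ref{prop:Baire}. For $t=t_k\leq\delta$ the functions $u_\pm$ belong to $\cB_0$, so \eqref{eq:key} holds for these $t$, and $\|S(t_k)-I\|\to0$. As the sequence $(t_k)$ was arbitrary, $\|S(t)-I\|\to0$ for $t\to0^+$. Hence $A$ is bounded as before.
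\end{proof}

\end{document}
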